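\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\rM}{{\rm M}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\cro}{cr}

\begin{document}

\begin{center}
{\LARGE\bf Towers of rational Miura transformations\\[1mm]
for Toda--type lattices:\\[2mm]
two new modifications and the exact heights}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

{\bf Abstract.} We determine the largest possible number of successive
rational Miura modifications. It is three for the Toda and relativistic Toda
lattices, and two for the Volterra and relativistic Volterra lattices. In both
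relativistic cases this is one more than in the towers of Suris, and the new
lattices and maps are given explicitly. The upper bounds hold for maps of any
range and period, which need not come from a Lax matrix or respect a Poisson
bracket. The obstruction is that no rational change of variables makes the
discrete Riccati equation locally solvable at four values of the spectral
parameter.

\tableofcontents

\section{Introduction}

\subsection{The Miura pair of the Toda lattice}

Our model is the pair of substitutions
\begin{equation}\label{pair}
\rM_1:\ \begin{cases} b_k=p_k+\eps q_{k-1},\\ a_k=q_k(1+\eps p_k),\end{cases}
\qquad
\rM_2:\ \begin{cases} b_k=p_k+\eps q_k,\\ a_k=q_k(1+\eps p_{k+1}).\end{cases}
\end{equation}
Both take solutions of
$\dot p_k=(1+\eps p_k)(q_k-q_{k-1})$, $\dot q_k=q_k(p_{k+1}-p_k)$
to solutions of the Toda lattice. They reduce to the identity at $\eps=0$, and
their difference is $\eps$ times the Toda vector field. After the substitution
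$\rM_1$, the Riccati equation $\beta_k=1+\eps b_k-\eps^2a_{k-1}/\beta_{k-1}$,
whose solution is in general a continued fraction, acquires the local solution
$\beta_k=1+\eps p_k$. This is the source of its use in integrable discretization.

The modified lattice has a Miura pair of its own, with a new parameter, and the
process can be repeated. We ask how many times this can be done by rational
formulas.

\subsection{Towers of lattice Miura transformations}

For a fixed $\alpha\in\CC$, consider the relativistic Toda lattice
${\rm RTL}_+(\alpha)$,
\begin{equation}\label{RTL}
\dot b_k=(1+\alpha b_k)(a_k-a_{k-1}),\qquad
\dot a_k=a_k(b_{k+1}-b_k+\alpha a_{k+1}-\alpha a_{k-1}),
\end{equation}
and the relativistic Volterra lattice ${\rm RVL}_+(\alpha)$,
\begin{equation}\label{RVL}
\begin{aligned}
\dot u_k&=u_k(v_k-v_{k-1}+\alpha u_kv_k-\alpha u_{k-1}v_{k-1}),\\
\dot v_k&=v_k(u_{k+1}-u_k+\alpha u_{k+1}v_{k+1}-\alpha u_kv_k).
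\end{aligned}
\end{equation}
At $\alpha=0$ these are the Toda and Volterra lattices TL and VL. In the Volterra
case we always put
\begin{equation}\label{VtoT}
b_k=u_k+v_{k-1},\qquad a_k=u_kv_k,
\end{equation}
which takes (\ref{RVL}) to (\ref{RTL}).

A {\it rational substitution} between two--component variables $\xi_k,\eta_k$ is
a map
\[
\xi_k=\Phi_k(\eta_{k-\ell},\dots,\eta_{k+\ell}),\qquad \Phi_{k+p}=\Phi_k,
\]
with rational $\Phi_k$. The range $\ell$ and the period $p$ are arbitrary. When
there are parameters $\eps=(\eps_1,\dots,\eps_n)$, numerators and denominators are
polynomials with coefficients in $\CC[[\eps]]$, and no denominator vanishes
identically at $\eps=0$. Right--hand sides of lattices are of the same type.

\medskip
{\bf Definition.} A {\it rational tower of height $n$} over a lattice $\cS_0$ of the
form (\ref{RTL}) or (\ref{RVL}) consists of lattices $\cS_j$ and rational
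substitutions $\rM^j_1,\rM^j_2$ $(1\le j\le n)$, depending on
$\eps_1,\dots,\eps_j$, such that:
\begin{itemize}
\item[(i)] $\rM^j_1$ and $\rM^j_2$ take $\cS_j$ to $\cS_{j-1}$, and both are the
identity at $\eps_j=0$;
\item[(ii)] $\rM^j_2-\rM^j_1=\eps_jf^j+O(|\eps|^2)$, where the vector field $f^j$ does
not annihilate all the functions $a_k$.
\end{itemize}

Suris [S1] gives towers of heights $3,2,2,1$ over TL, VL, ${\rm RTL}_+$, ${\rm RVL}_+$,
respectively. Their top lattices are denoted there by ${\rm M^3TL}$, ${\rm M^2VL}$,
${\rm M^2RTL}^{(+)}_+$, ${\rm MRVL}_+$. In these towers every $f^j$ is the vector
field of $\cS_0$, and the maps are one--sided, as in (\ref{pair}). Our definition
requires neither property.

\begin{theorem}\label{main}
Let $\alpha\in\CC$ be arbitrary, zero included.

{\rm a)} The largest height of a rational tower is three over ${\rm RTL}_+(\alpha)$
and two over ${\rm RVL}_+(\alpha)$.

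{\rm b)} For every tower of height three over ${\rm RTL}_+(\alpha)$, the map
$\rM^1_1\circ\rM^2_1\circ\rM^3_1$ factors through a rational substitution from $\cS_3$
to the lattice {\rm(\ref{top+})}. The coefficients of this substitution and the
three modification parameters of {\rm(\ref{top+})} are algebraic over the field of
fractions of $\CC[[\eps_1,\eps_2,\eps_3]]$.
\end{theorem}

Part I constructs the two missing modifications. Part II proves the upper bounds
and part b). Rationality is an essential hypothesis in our proof, and nothing is
claimed about substitutions involving radicals. We do not study Poisson
structures of the new lattices. Earlier work is discussed in the last section.

\part{New modifications}

\section{Relativistic Toda lattice}

\subsection{Equations of motion}

Together with (\ref{RTL}) we shall modify the second basic flow of the
hierarchy, ${\rm RTL}_-(\alpha)$:
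\begin{equation}\label{RTL-}
\dot b_k=\frac{a_k}{d_{k+1}}-\frac{a_{k-1}}{d_{k-1}},\qquad
\dot a_k=a_k\Big(\frac{b_{k+1}}{d_{k+1}}-\frac{b_k}{d_k}\Big),\qquad
d_k=1+\alpha b_k .
\end{equation}

\subsection{Lax representation}

We use the spectral problem in the Riccati form
\begin{equation}\label{Ric}
\beta_k+z(z-\alpha)q_{k-1}=1+zb_k,\qquad q_k=a_k/\beta_k\qquad (z\ne0,\alpha).
\end{equation}
The time evolution for ${\rm RTL}_\pm$ is
\begin{equation}\label{evol}
\dot\beta_k=\beta_k(J^\pm_k-J^\pm_{k-1}),\qquad
J^+_k=\alpha a_k+(z-\alpha)q_k,\qquad J^-_k=\frac{zq_k}{d_{k+1}} .
\end{equation}
The well--known compatibility of these equations is needed in the following form.

\begin{proposition}\label{defect}
If $(a,b)$ solves ${\rm RTL}_\pm$ and $\beta$ solves {\rm(\ref{Ric})}, then the
quantities $e_k=\dot\beta_k-\beta_k(J^\pm_k-J^\pm_{k-1})$ satisfy
$e_k=z(z-\alpha)a_{k-1}\beta_{k-1}^{-2}\,e_{k-1}$.
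\end{proposition}

\begin{proof}
It suffices to check that the derivative of (\ref{Ric}) becomes an identity when
$\dot\beta$ is replaced according to (\ref{evol}). For the plus flow this
replacement gives
\[
\dot q_{k-1}=q_{k-1}\big((\beta_k-\beta_{k-1})/z+\alpha(a_k-a_{k-1})\big).
\]
So the left side of (\ref{Ric}) has derivative
$(a_k-a_{k-1})(\alpha(1+zb_k)+z-\alpha)=z\dot b_k$. For the minus flow, the identity
$(z-\alpha)(b_k-zq_{k-1})=\beta_k-d_k$ gives
\[
z(z-\alpha)\dot q_{k-1}=zq_{k-1}\Big(\frac{\beta_k}{d_k}-\frac{\beta_{k-1}}{d_{k-1}}\Big),
\qquad
\dot\beta_k=\frac{za_k}{d_{k+1}}-\frac{zq_{k-1}\beta_k}{d_k},
\]
and the sum is again $z\dot b_k$.
\end{proof}

Let $z_1,\dots,z_n$ be distinct and different from $0,\alpha$. Denote by
$K(z_1,\dots,z_n)$ the field of rational functions of all $a_k,b_k$ and of $n$
independent initial values $\beta_0(z_i)$. By (\ref{Ric}) it contains all
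$\beta_k(z_i)$. By Proposition \ref{defect}, both flows extend to this field so
that (\ref{evol}) holds for all $k$.

\section{Triple modified relativistic Toda lattice}

\subsection{Equations of motion}

The modification parameters are $(z_1,z_2,z_3)=(\eps,\delta,\gamma)$. Put
\begin{gather*}
\omega=\eps\delta\gamma,\qquad \Pi(z)=(z-\eps)(z-\delta)(z-\gamma),\\
R(x)=(1+\eps x)(1+\delta x)(1+\gamma x),\qquad
S(y)=(1+\eps\delta y)(1+\eps\gamma y)(1+\delta\gamma y),
\end{gather*}
and
\begin{align*}
H(x,y)&=x(1+\alpha x)(1-\omega xy)+\alpha yR(x),\\
\Delta_k&=(1+\alpha x_k)(1-\omega x_ky_{k-1})(1-\omega x_ky_k)
-\alpha\omega y_{k-1}y_kR(x_k),\\
\Gamma_k&=\frac{\alpha S(y_k)(1+\alpha x_k)(1+\alpha x_{k+1})
-\Pi(\alpha)y_k(1-\omega x_ky_k)(1-\omega x_{k+1}y_k)}{\alpha+\omega y_k}.
\end{align*}
The last numerator vanishes at $\alpha=-\omega y_k$, so $\Gamma_k$ is a polynomial.
The lattice ${\rm M^3RTL}_+$ is
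\begin{equation}\label{top+}
\begin{aligned}
\dot x_k&=\frac{(1+\alpha x_k)R(x_k)(y_k-y_{k-1})}{\Delta_k},\\
\dot y_k&=y_kS(y_k)\Big(\frac{H(x_{k+1},y_{k+1})}{\Delta_{k+1}}
-\frac{H(x_k,y_{k-1})}{\Delta_k}\Big),
\end{aligned}
\end{equation}
and the lattice ${\rm M^3RTL}_-$ is
\begin{equation}\label{top-}
\begin{aligned}
\dot x_k&=R(x_k)\Big(\frac{y_k(1-\omega x_{k+1}y_k)}{\Gamma_k}
-\frac{y_{k-1}(1-\omega x_{k-1}y_{k-1})}{\Gamma_{k-1}}\Big),\\
\dot y_k&=\frac{y_kS(y_k)(x_{k+1}-x_k)}{\Gamma_k}.
\end{aligned}
\end{equation}
At $\alpha=0$ both become ${\rm M^3TL}(\eps,\delta,\gamma)$. At $\gamma=\alpha$ we have
\begin{align*}
\Delta_k&=(1+\alpha x_k)\Big(1-\omega\big(x_ky_{k-1}+x_ky_k+\alpha y_ky_{k-1}
+\alpha(\eps+\delta)x_ky_ky_{k-1}\big)\Big),\\
H(x,y)&=(1+\alpha x)\big(x+\alpha y+\alpha(\eps+\delta)xy\big),
\end{align*}
so that (\ref{top+}) is exactly the lattice ${\rm M^2RTL}^{(+)}_+(\alpha;\eps,\delta)$
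of [S1]. We denote the two flows at $\gamma=\alpha$ by ${\rm M^2RTL}_\pm$, and their
variables by $(r,s)$.

\subsection{Miura relations}

The new small parameter is $h=\gamma-\alpha$. Put
\begin{gather*}
x\oplus t=\frac{x+t+(\eps+\delta)xt}{1-\eps\delta xt},\qquad
\varphi(x,y)=\frac{y(1+\gamma x)}{1+\alpha x-h\eps\delta xy},\\
\chi(x,y)=\frac{hy(1-\omega xy)}
{1+\alpha x-h\eps\delta xy+\alpha y(1+\gamma x)(\eps+\delta+\omega y)} .
\end{gather*}
For $m(x)=(1+\eps x)/(1+\delta x)$, substitution shows that
\begin{equation}\label{m}
m(x\oplus t)=m(x)m(t),\qquad m(\chi(x,y))\,m(\alpha\varphi(x,y))=m(\gamma y).
\end{equation}

\begin{theorem}\label{third}
Each of the maps
\begin{equation}\label{M3}
\rM_1:\ \begin{cases} r_k=x_k\oplus\chi(x_{k-1},y_{k-1}),\\
s_k=\varphi(x_k,y_k),\end{cases}\qquad
\rM_2:\ \begin{cases} r_k=x_k\oplus\chi(x_{k+1},y_k),\\
s_k=\varphi(x_{k+1},y_k)\end{cases}
\end{equation}
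takes ${\rm M^3RTL}_\pm$ to ${\rm M^2RTL}_\pm$. Both are the identity at $h=0$, and
$\rM_2-\rM_1=hf+O(h^2)$, where $f$ is the vector field of ${\rm M^2RTL}_-$. Hence
they extend the tower of {\rm[S1]} over ${\rm RTL}_+(\alpha)$ to height three, with
$(\eps_1,\eps_2,\eps_3)=(\eps,\delta,h)$.
\end{theorem}

The proof is given at the end of the next subsection.

\subsection{Lax representation}

\begin{proposition}\label{free}
Let $\eps,\delta,\gamma$ be distinct and different from $0,\alpha$. The field
$K(\eps,\delta,\gamma)$ has algebraically independent generators $x_k,y_k$ such that,
for $z=\eps,\delta,\gamma$,
\begin{gather}
\beta_k(z)=\rho_k\,\frac{z(1+zx_k)}{z+\omega y_{k-1}},\label{beta}\\
a_k=\rho_k\kappa_k,\qquad
b_{k+1}=\rho_{k+1}x_{k+1}+\frac{\kappa_k-y_k(1+\alpha\omega\kappa_ky_{k-1})}{x_k},
\label{ab}
\end{gather}
where
\begin{equation}\label{rk}
\kappa_k=\frac{y_kR(x_k)}{\Delta_k},\qquad
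\rho_{k+1}=\frac{S(y_k)(1+\alpha x_k)(1-\omega x_ky_{k-1})}
{(1-\omega x_{k+1}y_k)\Delta_k}.
\end{equation}
In these variables the two flows are {\rm(\ref{top+})} and {\rm(\ref{top-})}.
\end{proposition}

\begin{proof}
{\it The variables.} After clearing denominators, (\ref{beta}) is a system of three
linear equations for $y_{k-1},\rho_k,\rho_kx_k$. We take it as their definition. Thus
$(y_{k-1},x_k)$ are birational coordinates of the point
$(\beta_k(\eps):\beta_k(\delta):\beta_k(\gamma))\in\PP^2$. For a fixed generic vector
$\beta_{k-1}$ and varying $(a_{k-1},b_k)$, the vector $\beta_k$ sweeps out an affine
plane not containing the origin. Therefore all $x_k,y_k$ are algebraically
independent.

Put $\kappa_k=a_k/\rho_k$, so that
$q_k(z)=\kappa_k(z+\omega y_{k-1})/(z(1+zx_k))$. The three equations (\ref{Ric}) at
the site $k+1$ say that, for some $C_k$ and identically in $z$,
\begin{multline}\label{cubic}
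\rho_{k+1}z(1+zx_{k+1})(1+zx_k)-(1+zb_{k+1})(z+\omega y_k)(1+zx_k)\\
+\kappa_k(z-\alpha)(z+\omega y_{k-1})(z+\omega y_k)=C_k\Pi(z).
\end{multline}
The values $z=0$ and $z=-1/x_k$ give
\[
C_k=y_k(1+\alpha\omega\kappa_ky_{k-1}),\qquad
\kappa_k(1+\alpha x_k)(1-\omega x_ky_{k-1})(1-\omega x_ky_k)=C_kR(x_k).
\]
This yields the formula for $\kappa_k$, together with
\begin{equation}\label{C}
1+\alpha\omega\kappa_ky_{k-1}
=(1+\alpha x_k)(1-\omega x_ky_{k-1})(1-\omega x_ky_k)/\Delta_k .
\end{equation}
Since $\Pi(-\omega y)=-\omega S(y)$, the value $z=-\omega y_k$ gives $\rho_{k+1}$. The
leading coefficient gives $b_{k+1}$. So $x_k,y_k$ generate the field. The value
$z=\alpha$ gives in addition
\begin{equation}\label{d}
d_{k+1}=\frac{(1-\omega x_ky_{k-1})\Gamma_k}{(1-\omega x_{k+1}y_k)\Delta_k}.
\end{equation}

{\it The flows.} Write $x=x_k$, $y=y_{k-1}$, $U=z/(1+zx)$, $V=1/(z+\omega y)$. Let
$\equiv$ denote equality of functions of $z\in\{\eps,\delta,\gamma\}$ modulo
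constants. Then $U,V$ are independent modulo constants, and
\[
\dot\beta_k/\beta_k\equiv\dot x\,U-\omega\dot y\,V .
\]
Divide $\Pi(z)$ by $z(1+zx)(z+\omega y)$ and by $(1+zt)(1+zx)(z+\omega y)$, and expand
in partial fractions. This gives
\begin{equation}\label{pf}
\frac1z\equiv\frac{yR(x)U+S(y)V}{1-\omega xy},\qquad
\frac z{1+zt}\equiv\frac{R(x)(1-\omega ty)U+\omega(x-t)S(y)V}{R(t)(1-\omega xy)} .
\end{equation}
Using $(z-\alpha)q_{k-1}=1/z+b_k-\beta_k/z$, we find
\[
J^+_k-J^+_{k-1}\equiv(1-\omega xy)\big(\kappa_k(1+\alpha x)U+\rho_kV\big)
-\frac{1+\alpha\omega\kappa_ky}{z}.
\]
By (\ref{C}) and (\ref{pf}), the coefficient of $U$ is the first right--hand side in
(\ref{top+}). The coefficient of $V$ gives, after a shift of the index,
\[
\omega\dot y_k=S(y_k)\Big(
\frac{(1+\alpha x_{k+1})(1-\omega x_{k+1}y_{k+1})}{\Delta_{k+1}}
-\frac{(1+\alpha x_k)(1-\omega x_ky_{k-1})}{\Delta_k}\Big).
\]
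The two numerators equal $\Delta_{k+1}+\omega y_kH(x_{k+1},y_{k+1})$ and
$\Delta_k+\omega y_kH(x_k,y_{k-1})$. This proves (\ref{top+}). For the minus flow,
(\ref{d}) gives
\[
J^-_k\equiv\frac{y_kR(x_k)(1-\omega x_{k+1}y_k)}{\Gamma_k}\cdot\frac z{1+zx_k}.
\]
Expand $J^-_{k-1}$ by (\ref{pf}) with $t=x_{k-1}$. The coefficients of $U$ and $V$ in
$J^-_k-J^-_{k-1}$ then give (\ref{top-}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
The intertwining relations are rational identities, so we may take the parameters
generic. Define $r_k,s_k\in K(\eps,\delta)$ by
\begin{equation}\label{rs}
m(\alpha s_k)=\frac{1+\alpha\eps q_k(\eps)}{1+\alpha\delta q_k(\delta)},\qquad
m(r_k)\,m(\alpha s_{k-1})=\frac{\beta_k(\eps)}{\beta_k(\delta)} .
\end{equation}
In the larger field $K(\eps,\delta,\gamma)$ we have, for $z=\eps,\delta$,
\begin{align*}
\frac{\Delta_k\,(1+\alpha zq_k(z))}{1-\omega x_ky_{k-1}}
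&=(1+\alpha x_k)(1-\omega x_ky_k)+\frac{\alpha zy_kR(x_k)}{1+zx_k}\\
&=1+\alpha x_k-h\eps\delta x_ky_k+\alpha zy_k(1+\gamma x_k).
\end{align*}
Hence $s_k=\varphi(x_k,y_k)$. Also
$\beta_k(\eps)/\beta_k(\delta)=m(x_k)m(\gamma y_{k-1})$. By (\ref{m}) it follows that
$(r,s)=\rM_1(x,y)$.

To find the evolution of $(r,s)$, put $\gamma=\alpha$ in (\ref{beta})--(\ref{rk}). By
continuity, these formulas take solutions of ${\rm M^2RTL}_\pm$ to solutions of
${\rm RTL}_\pm$ and of (\ref{Ric}), (\ref{evol}) with $z=\eps,\delta$. As $\rM_1$ is
the identity at $h=0$, this map has the left inverse (\ref{rs}). The field
$K(\eps,\delta)$ is generated by the two sequences $\beta_k(\eps),\beta_k(\delta)$,
because (\ref{Ric}) expresses $a_{k-1},b_k$ through them. Their images are
algebraically independent. Indeed, a relation and its shifts would leave fewer
than two independent quantities per site, which a local left inverse forbids. So
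the map is birational, and the functions (\ref{rs}) obey ${\rm M^2RTL}_\pm$. This
proves the claim for $\rM_1$.

The reflection $\iota:(x_k,y_k)\mapsto(x_{-k},y_{-k-1})$ reverses the time in
(\ref{top+}) and (\ref{top-}), and $\rM_2=\iota\circ\rM_1\circ\iota$. This proves the
claim for $\rM_2$. Finally, up to $O(h^2)$,
\[
\varphi=y+\frac{hxy(1+\eps\delta y)}{1+\alpha x},\qquad
\chi=\frac{hy(1-\omega xy)}{(1+\alpha x)(1+\alpha\eps y)(1+\alpha\delta y)},
\]
and $x_k\oplus\chi=x_k+(1+\eps x_k)(1+\delta x_k)\chi$. At $h=0$ we have
\[
\Gamma_k=(1+\alpha\eps y_k)(1+\alpha\delta y_k)(1+\alpha x_k)(1+\alpha x_{k+1}).
\]
So the linear term of $\rM_2-\rM_1$ is (\ref{top-}) at $\gamma=\alpha$.
\end{proof}

\subsection{Discretization}

The local implicit scheme $\rM_1(\wt x,\wt y)=\rM_2(x,y)$ approximates
${\rm M^2RTL}_-$ with step $h$. By Theorem \ref{third}, on a periodic lattice its
branch close to the identity commutes with both flows (\ref{top+}), (\ref{top-}).

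\section{Double modified relativistic Volterra lattice}

\subsection{Equations of motion}

Replace $y_k,s_k$ by $y_k/\delta,s_k/\delta$ in the previous section, and let
$\delta\to\infty$. The system (\ref{top+}) keeps its form, now with
\begin{equation}\label{M2RVL}
\omega=\eps\gamma,\qquad R(x)=x(1+\eps x)(1+\gamma x),\qquad
S(y)=(1+\eps y)(1+\gamma y).
\end{equation}
We call it ${\rm M^2RVL}_+$. At $\alpha=0$ it is ${\rm M^2VL}(\eps,\gamma)$. The first
modification ${\rm MRVL}_+(\alpha;\eps)$ of [S1] is
\begin{equation}\label{MRVL}
\begin{aligned}
\dot Y_k&=Y_k(1+\eps Y_k)(P_k-P_{k-1}),&
P_k&=\frac{Z_k(1+\alpha Y_k)}{1-\eps\alpha Y_kZ_k},\\
\dot Z_k&=Z_k(1+\eps Z_k)(Q_{k+1}-Q_k),&
Q_k&=\frac{Y_k(1+\alpha Z_k)}{1-\eps\alpha Y_kZ_k}.
\end{aligned}
\end{equation}

\subsection{Miura relations}

By (\ref{m}), the limits of the maps (\ref{M3}) are given by
\begin{align*}
\rM_1:&\quad s_k=\frac{y_k(1+\gamma x_k)}{1+\alpha x_k-h\eps x_ky_k},&
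\frac{r_k(1+\alpha s_{k-1})}{1+\eps r_k}&=\frac{x_k(1+\gamma y_{k-1})}{1+\eps x_k},\\
\rM_2:&\quad s_k=\frac{y_k(1+\gamma x_{k+1})}{1+\alpha x_{k+1}-h\eps x_{k+1}y_k},&
\frac{r_k(1+\alpha s_k)}{1+\eps r_k}&=\frac{x_k(1+\gamma y_k)}{1+\eps x_k}.
\end{align*}
Define a rational substitution $\sigma$, whose inverse is also rational and local, by
\[
Z_k=s_k,\qquad \frac{Y_k}{1+\eps Y_k}=\frac{r_k(1+\alpha s_{k-1})}{1+\eps r_k}.
\]

\begin{theorem}\label{second}
The maps $\sigma\circ\rM_{1,2}$ take ${\rm M^2RVL}_+$ to ${\rm MRVL}_+$. The pair
$\sigma\circ\rM_{1,2}\circ\sigma^{-1}$ extends the tower of {\rm[S1]} over
${\rm RVL}_+(\alpha)$ to height two, with $(\eps_1,\eps_2)=(\eps,h)$.
\end{theorem}

\begin{proof}
Put $g_k=1-\eps\alpha r_k(s_k+s_{k-1}+\alpha s_ks_{k-1})$. By Theorem \ref{third},
$\rM_{1,2}$ take ${\rm M^2RVL}_+$ to its special case $\gamma=\alpha$:
\begin{align*}
\dot r_k&=r_k(1+\alpha r_k)(1+\eps r_k)(s_k-s_{k-1})/g_k,\\
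\dot s_k&=s_k(1+\alpha s_k)(1+\eps s_k)
\Big(\frac{r_{k+1}(1+\alpha s_{k+1})}{g_{k+1}}-\frac{r_k(1+\alpha s_{k-1})}{g_k}\Big).
\end{align*}
Under $\sigma$ we have
\[
Q_k=\frac{r_k(1+\alpha s_{k-1})(1+\alpha s_k)}{g_k},\qquad
P_k=s_k+\frac{\alpha r_ks_k(1+\eps s_k)(1+\alpha s_{k-1})}{g_k}.
\]
The equation for $Z_k$ in (\ref{MRVL}) is now immediate. The equation for $Y_k$
follows by differentiating $\log(Y_k/(1+\eps Y_k))$ and using
\begin{multline*}
(s_k-s_{k-1})(1+\alpha r_k-g_k)\\
=\alpha r_k\big(s_k(1+\eps s_k)(1+\alpha s_{k-1})
-s_{k-1}(1+\eps s_{k-1})(1+\alpha s_k)\big).
\end{multline*}
Condition (i) is clear. For (ii), the derivative of $\log(Y_kZ_k)$ along $f^2$ tends
to $(r_{k+1}-r_k)/((1+\alpha r_k)(1+\alpha r_{k+1}))\ne0$ as $s\to0$.
\end{proof}

Unlike (\ref{M3}), the conjugated pair is not one--sided in general.

\part{Termination of the towers}

In this part $\KK$ is the algebraic closure of the field of fractions of
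$\CC[[\eps_1,\dots,\eps_n]]$. It is algebraically closed, of characteristic zero,
and has the cardinality of the continuum. So it is isomorphic to $\CC$ as an
abstract field. With $\lambda=1/z$ and $w_k=\beta_k/z$, equation (\ref{Ric}) becomes
\begin{equation}\label{w}
w_k=\lambda+b_k-\frac{(1-\alpha\lambda)a_{k-1}}{w_{k-1}}. \tag{R}
\end{equation}
The value $\lambda=0$ is now allowed. In the Volterra case, $w_k=u_k$ is a solution
for $\lambda=0$.

\section{The Riccati equation at four points}

\subsection{Local solutions}

Let $E=\KK(t_1,t_2,\dots)$ be a field of rational functions. A sequence
$w_k\in E\cup\{\infty\}$ is {\it local} if each $t_i$ occurs in only finitely many of
its terms.

\begin{theorem}\label{four}
Let $a_k,b_k\in E$ be algebraically independent over $\KK$. Then {\rm(\ref{w})} has a
local solution for at most three values $\lambda\in\KK$ with $\alpha\lambda\ne1$.
\end{theorem}

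No restriction is placed here on the number of fields, and no periodicity is
assumed. We need two lemmas. Solutions at distinct points
$\lambda_1,\dots,\lambda_r$ are collected into vectors $w_k=(w_k^1,\dots,w_k^r)$.
Operations on vectors are componentwise. We write $\lambda=(\lambda_i)$ and
$\nu=\lambda/(1-\alpha\lambda)$, and note that the components of $\nu$ are also
distinct.

\subsection{Solutions become generic}

\begin{lemma}\label{generic}
Let $a_k,b_k$ be as in Theorem \ref{four}, and let $w_k$ be any solutions at $r$
distinct points with $\alpha\lambda_i\ne1$. For all large $k$, the elements
$w_k^1,\dots,w_k^r$ and $a_l,b_{l+1}$ $(l\ge k)$ are algebraically independent over
$\KK$.
\end{lemma}

\begin{proof}
Let $F_k=\KK(w_0,a_0,b_1,\dots,a_{k-1},b_k)$. The integers
${\rm tr.deg}\,F_k-2k$ are nonnegative and do not increase. So for some $k_0$ the
elements $a_l,b_{l+1}$ $(l\ge k_0)$ are independent over the algebraic closure $F$
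of $F_{k_0}$.

For $k\ge k_0$, let $V_k\subset(\PP^1)^r$ be the irreducible variety over $F$ with
generic point $w_k$. Consider the automorphisms
$g_{a,b}(w)=\lambda+b-a(1-\alpha\lambda)/w$ of $(\PP^1)^r$. By independence,
$g_{a,b}V_k\subset V_{k+1}$ for all $a\in F^*$, $b\in F$. Thus $\dim V_k$ does not
decrease, and for large $k$ all these inclusions are equalities. Then $V_k$ is
invariant under all $g_{a,b}g_{a',b'}^{-1}$ and $g_{a',b'}^{-1}g_{a,b}$. The Lie
algebra of its stabilizer therefore contains
\[
\sum_i\partial_i,\qquad \sum_i(w^i-\lambda_i)\partial_i,\qquad
\sum_iw^i\partial_i,\qquad \sum_i\frac{(w^i)^2}{1-\alpha\lambda_i}\,\partial_i .
\]
It contains $\sum\lambda_i\partial_i$, whose commutator with the last field is
$2\sum\nu_iw^i\partial_i$. Repeated commutators of the latter with $\sum\partial_i$
give $\sum\nu_i^j\partial_i$ for all $j\ge0$. By the Vandermonde determinant, $V_k$ is
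invariant under all translations. For $k\ge k_0+2$ all $w^i_k$ are finite, so
$V_k=(\PP^1)^r$ for large $k$.
\end{proof}

\subsection{A convergent integral}

Let $F(c,c')$ be a complex polynomial, regarded as a form of bidegree $(2,2)$ on
$\PP^1\times\PP^1$. Call it {\it admissible} if the quadratic form $F(\cdot,c')$ is
nonzero for every $c'\in\PP^1$ and has distinct roots for generic $c'$.

\begin{lemma}\label{integral}
If $F_1,\dots,F_m$ are admissible, then
\begin{equation}\label{I}
\int_{\CC^{m+1}}\frac{d^2c_0\cdots d^2c_m}
{(1+|c_0|^2)(1+|c_m|^2)\prod_{j=1}^m|F_j(c_{j-1},c_j)|}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
On the sphere we use the measure $d\tau=d^2c/(1+|c|^2)^2$ and the chordal distance
$d(c,r)=|c-r|(1+|c|^2)^{-1/2}(1+|r|^2)^{-1/2}$. Put
\[
\|F\|=\frac{|F(c,c')|}{(1+|c|^2)(1+|c'|^2)},\qquad
(\mathcal T_Fg)(c')=\int\frac{g(c)\,d\tau(c)}{\|F\|}.
\]
The integral (\ref{I}) equals $\int\mathcal T_{F_m}\cdots\mathcal T_{F_1}1\,d\tau$. So it
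suffices to show that $\mathcal T_F$ preserves the space
$\mathcal L=\bigcap_{q<\infty}L^q(d\tau)$.

Let $r_1,r_2$ be the roots of $F(\cdot,c')$, and let $P(c')$ be its discriminant, a
nonzero binary quartic. With $d_i=d(c,r_i)$ we can write
\[
\|F\|=n(c')\,d_1d_2,\qquad
n(c')^2\,d(r_1,r_2)^2=\frac{|P(c')|}{(1+|c'|^2)^2}=:\|P\| .
\]
The factor $n(c')$ is bounded away from zero, by admissibility and compactness.
Since $\max(d_1,d_2)\ge d(r_1,r_2)/2$, for every $0<\vartheta<1$ we get
\[
\frac1{\|F\|}\le\frac1{n\max(d_1,d_2)^{\vartheta}\min(d_1,d_2)^{2-\vartheta}}
\le C\,\|P\|^{-\vartheta/2}\big(d_1^{\vartheta-2}+d_2^{\vartheta-2}\big).
\]
The functions $d_i^{\vartheta-2}$ lie in some $L^{q'}$ with $q'>1$, with norms
independent of $r_i$. For $g\in\mathcal L$, H\"older's inequality gives
$|\mathcal T_Fg|\le C_{\vartheta,g}\|P\|^{-\vartheta/2}$. The zeros of $P$ have order at
most four, so the right side is in $L^q$ when $\vartheta q<1$. As $\vartheta$ is
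arbitrary, $\mathcal T_Fg\in\mathcal L$.
\end{proof}

\subsection{Proof of Theorem \ref{four}}

Identify $\KK$ with $\CC$, and suppose that there are local solutions at four
points. We consider only large $k$, for which Lemma \ref{generic} applies.

{\it Step 1: a chain of squares.} Let $\PP^2$ be the projectivization of
$\CC^4/\langle{\bf 1}\rangle$, where ${\bf 1}=(1,1,1,1)$. The level curves of
\[
\cro(w)=\frac{(w^1-w^2)(w^3-w^4)}{(w^1-w^3)(w^2-w^4)}
\]
form the pencil of conics through the four points given by the basis vectors
${\bf e}_i$. Let $\pi$ be the ratio of two independent linear forms vanishing on
$\bf 1$ and $\lambda$, and put $\pi'(w)=\pi((1-\alpha\lambda)w)$. The level curves of
$\pi$ and $\pi'$ are the lines through the points $\lambda$ and $\nu$, respectively.
Define $c_{2k-1}=\pi(w_k)$ and $c_{2k}=\cro(w_k)$. By (\ref{w}),
\[
(c_{2k-1},c_{2k})=\big(\pi(w_k),\cro(w_k)\big),\qquad
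(c_{2k},c_{2k+1})=\big(\cro(1/w_k),\pi'(1/w_k)\big).
\]
So every pair $(c_{j-1},c_j)$ specifies a line and a conic having a common point
defined over $E$. The discriminant of the restriction of the conic to the line is
a form $F_j$ of bidegree $(2,2)$ in the two parameters. It follows that
\begin{equation}\label{sq}
F_j(c_{j-1},c_j)=\phi_j^2\qquad\mbox{with }\phi_j\in E .
\end{equation}

The forms $F_j$ are admissible, in either order of the variables. To see this, let
$o=\lambda$ or $\nu$ be the centre of the pencil of lines. It has distinct
components. Hence it is neither a base point ${\bf e}_i$ nor one of the vertices
$(1,1,0,0)$, $(1,0,1,0)$, $(1,0,0,1)$ of the three singular conics. The discriminant
vanishes for all lines through $o$ only if the conic is singular at $o$. It vanishes
for all conics only if the line contains the three vertices, which are not
collinear. Finally, a generic conic has two distinct tangents through $o$. On a
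generic line through $o$, the function $\cro$ has degree two, and hence two
distinct critical values.

{\it Step 2: independence.} The function
$c_{2k+2}=\cro(\lambda-a_k(1-\alpha\lambda)/w_k)$ of $w_k,a_k$ depends on $a_k$: it is a
constant at $a_k=0$ and a nonconstant function of $w_k$ at $a_k=\infty$. The function
$c_{2k+3}=\pi'(1/w_{k+1})$ of $w_k,a_k,b_{k+1}$ depends on $b_{k+1}$: it equals
$\pi'({\bf e}_i)$ at the value of $b_{k+1}$ where $w^i_{k+1}=0$, and
$\pi'({\bf e}_1)\ne\pi'({\bf e}_2)$. So each new $c_j$ involves a new independent
quantity. After a shift of the numbering, $c_0,c_1,c_2,\dots$ are algebraically
independent. In particular $\phi_j\ne0$.

{\it Step 3: contradiction.} By Step 2, some variable $t$ of $E$ occurs in some $c_j$
but not in $c_0$. By locality, it does not occur in $c_m$ for some $m>j$. The Jacobian
matrix of $(c_0,\dots,c_m)$ has rank $m+1$, and its column corresponding to $t$ is
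nonzero. So there are $m$ further variables $t'$ such that
$\mathcal J=\det\partial(c_0,\dots,c_m)/\partial(t,t')\ne0$.

Give generic values to all remaining variables. Then $(t,t')\mapsto(c_0,\dots,c_m)$ is
a rational map of finite degree. By (\ref{I}) and (\ref{sq}),
\[
\int\frac{d^{2m}t'}{(1+|c_0|^2)(1+|c_m|^2)}
\int_{\CC}\Big|\frac{\mathcal J}{\phi_1\cdots\phi_m}\Big|^2d^2t<\infty .
\]
But a nonzero rational function of $t$ is never square integrable over $\CC$, since
it either has a finite pole or is a polynomial. So the inner integral diverges for
almost all $t'$, a contradiction. \qed

\subsection{Application: localizing changes of variables}

The discretizations of ${\rm RTL}_\pm$ in [S1] are built from a solution of
(\ref{Ric}), with $z$ determined by the time step. The localizing changes of
variables of that paper make this solution local. Proposition \ref{free} and
Theorem \ref{four} give:

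\medskip
{\bf Corollary.} {\it Let $\eps,\delta,\gamma,z$ be distinct and different from
$0,\alpha$. Express the variables $x_k,y_k$ of ${\rm M^3RTL}$, or of ${\rm M^3TL}$, as
algebraically independent local rational functions of any number of new fields.
Then {\rm(\ref{Ric})} has no local rational solution at the point $z$.}

\section{Miura pairs as Darboux transformations}

Fix a rational tower of height $n$, with a common period $p$ of all its formulas.
Let $\eta$ be the variables of $\cS_n$. Put $X=\rM^1_1\circ\dots\circ\rM^n_1$, and let
$X_j$ be the same composition with $\rM^j_2$ in place of $\rM^j_1$. Then
\begin{equation}\label{Xj}
X={\rm id}+O(|\eps|),\qquad X_j-X=\eps_jf^j+O(|\eps|^2).
\end{equation}
In this section $j$ is fixed. The maps $X$ and $X_j$, followed by (\ref{VtoT}) in the
Volterra case, give two solutions $(a,b)$ and $(\wt a,\wt b)$ of (\ref{RTL}) with
entries in $\KK(\eta)$.

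Below, $N$ is a sufficiently large multiple of $p$. On the $N$--periodic lattice the
Jacobian of $X$ equals $1$ at $\eps=0$, and that of (\ref{VtoT}) is
$\pm(\prod u_k-\prod v_k)$. Hence $a_k,b_k$ are algebraically independent over $\KK$,
on periodic lattices and therefore also on the infinite one. The same holds for
$\wt a_k,\wt b_k$.

\subsection{Monodromy matrix}

Put
\[
L_k=\begin{pmatrix}\lambda+b_k&-(1-\alpha\lambda)a_{k-1}\\1&0\end{pmatrix},\qquad
T_k=L_{k+N-1}\cdots L_k,\qquad T=T_1 .
\]
Equation (\ref{w}) says that $L_k$ maps the line $(w_{k-1}:1)$ to $(w_k:1)$. It has a
unique formal solution $w_k=\lambda+b_k+\alpha a_{k-1}+O(\lambda^{-1})$, whose
coefficients are local polynomials in $a,b$. On the periodic lattice,
$\mu(\lambda)=w_1\cdots w_N$ is an eigenvalue of $T$. For this formal solution,
Proposition \ref{defect} shows that $e_k$ is divisible by every power of $z$. So
(\ref{evol}) holds, and $\mu$ is an integral of motion.

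\begin{lemma}\label{mono}
Let all $a_k$ and $1+\alpha b_k$ be nonzero. Denote by $\mathcal P_i$ the space of
products of $1-\alpha\lambda$ with polynomials of degree less than $i$.

{\rm a)} The entries $T_{11},T_{21}$ are monic of degrees $N,N-1$. Moreover,
$T_{12}\in\mathcal P_N$, $T_{22}\in\mathcal P_{N-1}$ and $T_{11}\notin\mathcal P_N$.

{\rm b)} All $a_k,b_k$ are rational functions of the coefficients of $T$.

{\rm c)} Let $a_k,b_k$ be algebraically independent over $\KK$. Then the characteristic
polynomial of $T$ is irreducible over $F(\lambda)$ for every field $F\supset\KK(a,b)$.
Each matrix $T(\lambda_0)$, $\lambda_0\in\KK$, has distinct eigenvalues, and so does
$\lambda^{-N}T$ at $\lambda=\infty$.
\end{lemma}

\begin{proof}
The first column of $T$ is $(P_N,P_{N-1})$, where $P_{-1}=0$, $P_0=1$ and
\[
P_i=(\lambda+b_i)P_{i-1}-(1-\alpha\lambda)a_{i-1}P_{i-2}.
\]
The second column is $-(1-\alpha\lambda)a_0$ times the first column of $L_N\cdots L_2$.
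We have $P_i\notin\mathcal P_i$: by degree if $\alpha=0$, and because $P_i(1/\alpha)\ne0$
otherwise. This proves a).

Next, $b_N$ is the only scalar with $P_N-(\lambda+b_N)P_{N-1}\in\mathcal P_{N-1}$. The
remainder determines $a_{N-1}$ and the monic polynomial $P_{N-2}$. Continuing, and
finding $a_0$ from $\det T=(1-\alpha\lambda)^N\prod a_k$, we get b).

If the characteristic polynomial were reducible, $\mu$ would be a monic polynomial of
degree $N$ dividing $(1-\alpha\lambda)^N$. But its second coefficient
$\sum(b_k+\alpha a_k)$ is not constant. The discriminant at $\lambda_0$ is a nonzero
polynomial in $a,b$, as it equals $\prod(\lambda_0+b_k)^2$ for $a=0$. At infinity the
eigenvalues are $1$ and $0$.
\end{proof}

\subsection{Integrals of motion}

\begin{proposition}\label{iso}
There is $\theta\in\CC[[\eps]]$, equal to zero if $\alpha\ne0$, such that the monodromy
matrices of $(a,b)$ and $(\wt a,\wt b-\theta)$ have the same trace and determinant for
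all large $N$ divisible by $p$.
\end{proposition}

\begin{proof}
In this proof we write $(u,v)$ for the variables of $\cS_0$ in both cases, so
$(u,v)=(b,a)$ for the Toda lattices. Expand rational functions in series of
components homogeneous in $v$, of increasing degree. The derivation defined by
$\cS_0$ is $D=D_0+D_1$, where
\[
D_0=\sum_k(u_{k+1}-u_k)\,v_k\,\partial/\partial v_k
\]
and $D_1$ raises the degree by one. The flow of $D_0$ multiplies $v_k$ by
$e^{(u_{k+1}-u_k)t}$. On the infinite lattice, for generic $u$, these exponentials and
$t$ are algebraically independent functions of $t$. Hence, for rational $g$,
\begin{equation}\label{D0}
D_0g\in\CC(u)\quad\Longrightarrow\quad g\in\CC(u)\ \mbox{ and }\ D_0g=0 .
\end{equation}
On the $N$--periodic lattice the only relation is that the product of the exponentials
is $1$. So the kernel of $D_0$ there is $\CC(u,v_1\cdots v_N)$.

{\it Symmetries.} Let $Z\ne0$ be a derivation of $\CC(u,v)$ commuting with $D$ and with
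the shift by $p$. Its lowest homogeneous component $Z_0$ commutes with $D_0$, that is,
\[
D_0(Z_0u_k)=0,\qquad D_0(v_k^{-1}Z_0v_k)=Z_0u_{k+1}-Z_0u_k .
\]
By (\ref{D0}), both $Z_0u_k$ and $v_k^{-1}Z_0v_k$ lie in $\CC(u)$, and
$Z_0u_{k+1}=Z_0u_k$. So $Z_0$ has degree zero. Moreover $Z_0u_k$ is invariant under the
shift by $p$, and is therefore a constant $\theta_Z$. We claim that
\begin{equation}\label{Zmu}
Z\mu=\theta_Z\,\partial\mu/\partial\lambda .
\end{equation}

Let $I$ be the coefficient of a fixed power of $\lambda$ in
$(Z-\theta_Z\partial_\lambda)\log\mu$. It is an integral of $D$, and a sum of local
terms of range independent of $N$. Since $w_k=\lambda+u_k$ at $v=0$, it has only
components of positive degree. If $I\ne0$, its lowest component is killed by $D_0$,
so it equals $g(u)(v_1\cdots v_N)^i$ with $i\ge1$. When $N$ is large compared with the
range, this is impossible: a mixed derivative in two distant variables $v_k$ kills
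a sum of local terms. So $I=0$ for such $N$. Any $N$--periodic lattice is also periodic
with an arbitrarily large multiple of $N$ as period. Thus (\ref{Zmu}) holds for every
period $N$, divisible by $p$, for which the denominators of $Z$ do not vanish
identically.

{\it The two maps.} Let $\mathcal A$ be the ring $\CC[u,v]$ with the values at $\eps=0$ of
all denominators in the tower inverted. It restricts to the $N$--periodic lattice for
all large $N$ divisible by $p$. The pull--backs $X^*,X_j^*$ are automorphisms of
$\mathcal A[[\eps]]$, equal to the identity modulo $\eps$. The automorphism
$\Theta=(X^*)^{-1}X_j^*$ commutes with $D$ and with the shift by $p$. So every Taylor
coefficient of $\log\Theta$ is a derivation of $\mathcal A$ to which (\ref{Zmu}) applies.
Exponentiating, we obtain $\Theta\mu(\lambda)=\mu(\lambda+\theta)$ for a series
$\theta(\eps)$ independent of $N$. This means $\wt\mu(\lambda)=\mu(\lambda+\theta)$.

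By Lemma \ref{mono} c), $\wt T(\lambda)$ and $T(\lambda+\theta)$ have the same
characteristic polynomial. If $\alpha\ne0$, the zeros of their determinants show that
$\theta=0$. If $\alpha=0$, subtracting $\theta$ from $\wt b$ undoes the shift of $\lambda$.
\end{proof}

From now on $\wt b$ stands for $\wt b-\theta$. This does not affect $\wt a$.

\subsection{Darboux matrix}

\begin{proposition}\label{gauge}
For large $N$ divisible by $p$, there is an $N$--periodic sequence of matrices $G_k$,
polynomial in $\lambda$, local and rational in $\eta$, with $\det G_k\not\equiv0$, such
that $\wt T_kG_k=G_kT_k$ on the $N$--periodic lattice. Every zero $\lambda_0$ of
$\det G_k$ with $\alpha\lambda_0\ne1$ lies in $\KK$, and {\rm(\ref{w})} has an
$N$--periodic local rational solution at $\lambda_0$.
\end{proposition}

\begin{proof}
Choose $\ell$ so that $L_k,\wt L_k$ depend only on $\eta_{k-\ell},\dots,\eta_{k+\ell}$.
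Put $W_k=(\eta_{k-\ell},\dots,\eta_{k+\ell-1})$. Fix $k$, and write $T_k=T(W,U)$, where
$W=W_k$ and $U$ denotes the other $N-2\ell$ sites. Take independent copies
$U_1,U_2,\dots$ of $U$. Then
\[
T(W,U_{i_r})\cdots T(W,U_{i_1})
\]
is the monodromy matrix of the $rN$--periodic lattice $WU_{i_1}\cdots WU_{i_r}$, and
likewise for $\wt T$. By Proposition \ref{iso}, corresponding words in the matrices
$T(W,U_i)$ and $\wt T(W,U_i)$ have equal traces.

The matrices $T(W,U_1)$ and $T(W,U_2)$ do not commute. Otherwise, by Lemma
\ref{mono} b), the lattices $WU_1WU_2$ and $WU_2WU_1$ would have the same coefficients
$a_i$, although for large $N$ some $a_i$ is a nonconstant function of $U_1$ alone.
This argument also applies if $U_1$ and $U_2$ share their first site.

These two matrices have no common eigenvector either. Indeed, by Lemma \ref{mono} c),
its Galois conjugate would be a second one, and they would commute. Hence the
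matrices $T(W,U_i)$ give an absolutely irreducible representation of a free monoid. In
characteristic zero such a representation is determined by its character. So there is
an invertible $G_k$ with
\[
\wt T(W,U_i)\,G_k=G_k\,T(W,U_i)\qquad\mbox{for all }i .
\]
Any two of these linear equations determine $G_k$ up to a factor. Normalize one entry
to be $1$. Then $G_k$ is rational in $(\lambda,W,U_1,U_2)$ and also in
$(\lambda,W,U_3,U_4)$, so it depends only on $\lambda$ and $W_k$. Now rescale it so that
its entries are coprime polynomials in $\lambda$ over $\KK(W_k)$.

Since $T_{k+1}=L_kT_kL_k^{-1}$, the matrix $G_k^{-1}\wt L_k^{-1}G_{k+1}L_k$ commutes with
$T(W,U)$. It depends only on $\lambda$, $W$ and the first site of $U$. So it commutes with
two noncommuting $2\times2$ matrices, and is a scalar:
\begin{equation}\label{GL}
G_{k+1}L_k=g_k(\lambda)\,\wt L_kG_k .
\end{equation}
This identity involves only $2\ell+1$ consecutive sites, so it holds on the infinite
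lattice.

At a finite point with $\alpha\lambda\ne1$, the matrices $L_k,\wt L_k$ are invertible and
$G_k,G_{k+1}$ are nonzero. So $g_k$ has neither a zero nor a pole there, and the zeros
of $\det G_k$ at such points do not depend on $k$. Such a zero $\lambda_0$ is algebraic
over every $\KK(W_k)$, hence lies in $\KK$. The matrices $G_k(\lambda_0)$ have rank one.
By (\ref{GL}), their kernels $(w_{k-1}:1)$ solve (\ref{w}).
\end{proof}

\section{Heights of the towers}

\subsection{Counting the parameters}

Apply Proposition \ref{gauge} for $j=1,\dots,n$, with the same $N$. Let
$\Lambda\subset\KK$ be the set of all zeros $\lambda_0$ so obtained that do not belong
to $\CC$.

\begin{proposition}\label{count}
The set $\Lambda$ has at least $n$ elements.
\end{proposition}

\begin{proof}
We work on the $N$--periodic lattice. There $\KK(\eta)$ lies in the algebraic closure
$\Omega$ of $\KK(a,b)$. Extend $\partial_i=\partial/\partial\eps_i$ to $\KK$, and then to
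$\Omega(\lambda)$ by $\partial_ia_k=\partial_ib_k=\partial_i\lambda=0$. The variables of
$\cS_0$ are algebraic over $\CC(a,b)$, so $\partial_iX=0$. By the chain rule,
\[
\partial_iX_j=\frac{\partial X_j}{\partial\eps_i}
-\frac{\partial X_j}{\partial\eta}\Big(\frac{\partial X}{\partial\eta}\Big)^{-1}
\frac{\partial X}{\partial\eps_i}.
\]
By (\ref{Xj}), this equals $\delta_{ij}f^j$ at $\eps=0$. Write $\wt a^{(j)}$ for the
$a$--component of $X_j$. By condition (ii), we can choose sites $k_j$ such that
\begin{equation}\label{rank}
\det\big(\partial_i\wt a^{(j)}_{k_j}\big)_{i,j=1}^n\ne0 .
\end{equation}

Suppose that $|\Lambda|<n$. Then some nontrivial $\KK$--linear combination $\partial$ of
the $\partial_i$ annihilates $\Lambda$. We show that $\partial\wt a^{(j)}=0$ for each
$j$, which contradicts (\ref{rank}).

Let $G=G_1$ be the matrix belonging to $j$, and put $A=(\partial G)G^{-1}$. A pole of $A$
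can lie only at infinity or at a zero $\lambda_0$ of $\det G$. The local parameter
$\zeta=1/\lambda$ or $\zeta=\lambda-\lambda_0$ at such a point satisfies
$\partial\zeta=0$. By Lemma \ref{mono} c), $T$ and $\wt T$ are brought to the same
diagonal form by matrices $B,\wt B\in{\rm GL}_2(\Omega[[\zeta]])$. The coefficients of
$B$ can be taken algebraic over $\CC(a,b,\Lambda)$, so that $\partial B=0$. The matrix
$\wt B^{-1}GB$ commutes with the diagonal form. Hence it equals
${\rm diag}(\zeta^{n_1}g_1,\zeta^{n_2}g_2)$, with invertible power series $g_1,g_2$.
Therefore
\[
A=(\partial\wt B)\wt B^{-1}
+\wt B\,{\rm diag}(\partial g_1/g_1,\ \partial g_2/g_2)\,\wt B^{-1}
\]
is regular at $\zeta=0$. So $A$ does not depend on $\lambda$.

From $\wt T=GTG^{-1}$ we get $\partial\wt T=[A,\wt T]$. We compare this with Lemma
\ref{mono} a). The polynomial
\[
\partial\wt T_{21}=A_{21}(\wt T_{11}-\wt T_{22})+(A_{22}-A_{11})\wt T_{21}
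\]
has degree at most $N-2$, so $A_{21}=0$ and $A_{11}=A_{22}$. Then
$\partial\wt T_{12}=A_{12}(\wt T_{22}-\wt T_{11})$ must lie in $\mathcal P_N$, so
$A_{12}=0$. Thus $\partial\wt T=0$, and $\partial\wt a^{(j)}=0$ by Lemma \ref{mono} b).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

a) At each point of $\Lambda$, equation (\ref{w}) has a local solution. By Proposition
\ref{count} and Theorem \ref{four}, $n\le|\Lambda|\le3$. In the Volterra case there is a
further local solution $w_k=u_k$ at the point $0\notin\Lambda$, so $n\le2$. Theorems
\ref{third} and \ref{second} show that both bounds are attained.

b) For $n=3$ the set $\Lambda$ consists of three points $\lambda_i$. The values
$z_i=1/\lambda_i$ are distinct and different from $0,\alpha$. By Lemma \ref{generic} and
periodicity, the local solutions $\beta_k(z_i)=z_iw^i_k$ define an embedding of
$K(z_1,z_2,z_3)$, taken over $\KK$, into $\KK(\eta)$.

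It remains to check that these solutions obey (\ref{evol}). Pass to a lattice whose
period is a large multiple of $N$. By Proposition \ref{defect}, going once around the
period multiplies $e_k$ by $\det T(\lambda_i)/\prod_l(w_l^i)^2$. This is the ratio of
the eigenvalues of $T(\lambda_i)$, which differs from $1$. So $e_k=0$, and since $e_k$ is
local, this holds on the infinite lattice too. By Proposition \ref{free}, the images of
$x_k,y_k$ give the required substitution, and its composition with (\ref{ab}) is $X$.
\qed

\section{Bibliographical remarks}

{\bf a)} Our starting point is the work of {\it Suris}:
\begin{itemize}
\item[{[S1]}] Yu.B. Suris. Miura transformations for Toda--type integrable systems,
with applications to the problem of integrable discretizations.
arXiv:solv-int/9902003.
\item[{[S2]}] Yu.B. Suris. {\em The Problem of Integrable Discretization: Hamiltonian
Approach.} Birkh\"auser, 2003.
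\end{itemize}
From [S1] we take the notion of a Miura pair, the towers quoted in the introduction,
and the link with discretization, for which see also [S2]. Equation (\ref{Ric}) is
the scalar form of the factorizations of Lax matrices used in [S1]. At
$\eps=\delta=0$, formulas (\ref{top+}), (\ref{top-}), (\ref{M3}) reduce to the lattices
${\rm MRTL}^{(-)}_\pm(\alpha;h)$ of [S1] and their Miura pair. To our knowledge, the
general lattices of Part I and the bounds of Part II are new.

\medskip
{\bf b)} The nonrelativistic modifications are due to {\it Kupershmidt} and
{\it Yamilov}, who found ${\rm M^3TL}$ and ${\rm M^2VL}$:
\begin{itemize}
\item[{[K]}] B.A. Kupershmidt. Discrete Lax equations and differential--difference
calculus. {\em Ast\'erisque} {\bf 123} (1985).
\item[{[Y1]}] R. Yamilov. Construction scheme for discrete Miura transformations.
{\em J. Phys. A} {\bf 27} (1994) 6839--6851.
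\item[{[Y2]}] R. Yamilov. Symmetries as integrability criteria for differential
difference equations. {\em J. Phys. A} {\bf 39} (2006) R541--R623.
\end{itemize}
The classifications reviewed in [Y2] concern nearest--neighbour lattices, whereas
Theorem \ref{main} allows any range. They include lattices and substitutions with
square roots, which lie outside our rational class.

\medskip
{\bf c)} Constructing Miura maps from solutions of the linear problem is a known
method. It goes back to Drinfeld and Sokolov for KdV. For lattices, see
\begin{itemize}
\item[{[T]}] T. Tsuchida. Systematic method of generating new integrable systems via
inverse Miura maps. arXiv:1012.2458.
\item[{[BI]}] G. Berkeley, S. Igonin. Miura--type transformations for lattice
equations and Lie group actions associated with Darboux--Lax representations.
arXiv:1512.09123.
\item[{[I1]}] S. Igonin. On matrix Lax representations for (1+1)--dimensional
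evolutionary differential--difference equations. arXiv:2604.26870.
\item[{[I2]}] S. Igonin. The gauge action on semi--discrete Lax representations, its
invariants, and Lax--Miura type constructions. arXiv:2604.20830.
\end{itemize}
Proposition \ref{free} is in the spirit of [BI], where several spectral points are
used at once. The groups generated by quotients of Lax matrices, which appear in
Lemma \ref{generic}, are also taken from there. The papers [I1], [I2] give further
modifications and study gauge equivalence of Lax matrices.

\medskip
{\bf d)} Kernels $1/|F|$ with a biquadratic $F$ describe Hecke operators for rank two
bundles on the projective line with four marked points:
\begin{itemize}
\item[{[Ko]}] M. Kontsevich. Notes on motives in finite characteristic.
arXiv:math/0702206.
\item[{[EFK]}] P. Etingof, E. Frenkel, D. Kazhdan. Analytic Langlands correspondence
for ${\rm PGL}_2$ on $\PP^1$ with parabolic structures over local fields.
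arXiv:2106.05243.
\end{itemize}
That picture suggested the variables $c_j$. Lemma \ref{integral} is a variant of the
boundedness of these operators, proved in [EFK]. Step 3 of the proof of Theorem
\ref{four} is an elementary form of the classical fact that a variety with a
holomorphic volume form is not covered by rational curves.

\medskip
{\bf e)} The passage from equal traces on all periodic lattices to a local gauge
transformation, in Proposition \ref{gauge}, adapts the idea of the uniqueness theorem
for matrix product states:
\begin{itemize}
\item[{[P]}] D. P\'erez--Garc\'{\i}a, F. Verstraete, M.M. Wolf, J.I. Cirac. Matrix
product state representations. {\em Quantum Inf. Comput.} {\bf 7} (2007) 401--430.
\end{itemize}

\end{document}
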